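# Universal Negative Layers of the Curvature Invariants in Warp-Drive Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic Ricci invariant $r_1$, the Weyl scalar $I$ and the Kretschmann scalar $K$ of warp drives with unit lapse and flat slices. We prove that every Alcubierre or zero-expansion drive with a flat cabin has regions of negative $r_1$, $I$ and $K$ arbitrarily close to the cabin wall. This holds for any shape function, without symmetry, at every nonzero speed and during acceleration. Where $r_1<0$ the stress-energy has no rest frame, so no anisotropic fluid, of any signs of density and pressures, can source these drives. For an arbitrary smooth steady shift, avoiding such a region forces the ratio of vorticity to expansion to fall below every power of the distance from the cabin, along a sequence of spheres. The proofs use unique continuation. We also determine the layers of Alcubierre's original bubble in the thin-wall limit. The invariants $r_1$, $r_2$ and $I$ have three, four or two layers as the speed increases through explicit thresholds. The four layers previously seen in plots are therefore the maximum in this limit.

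**Keywords:** warp drive, curvature invariants, Hawking–Ellis type IV, Petrov type, unique continuation.

## 1 Introduction

Curvature invariants describe a warp bubble independently of coordinates and observers. For the drives of Alcubierre [1] and Natário [2] they were studied by Mattingly et al. [3] and by Rodal [4, 5]. In [4], plots for one form function at the speed of light showed up to four layers of alternating sign in $r_1$, $r_2$ and $I$. These were interpreted as four layers of anisotropic fluid, and the spacetime was identified as Petrov type I.

Later work examined the algebraic type of the source. Santiago, Schuster and Visser [6] had shown that generic warp drives violate the null energy condition and that irrotational ones are of Hawking–Ellis type I. Violating an energy condition does not exclude a fluid, but type IV does. Rodal [7] and Le [8] found type IV regions numerically in particular Alcubierre and Natário walls. Le also showed that the momentum density is linear in the speed while the stresses are quadratic. Under a principal-axis hypothesis, this gives a speed below which a given point is type IV. He describes the general association between vorticity and type as empirical.

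These results leave open whether a different shape, a higher speed or an acceleration could remove the type IV regions. We prove that none of them can in the Alcubierre and zero-expansion classes with a flat cabin (Theorem 2). Theorem 1 gives a necessary condition for avoiding these regions with an arbitrary shift. For spherical Alcubierre bubbles no flat cabin is needed (Theorem 3). Theorem 4 replaces the plotted layer count by an exact thin-wall count at all speeds. No numerical computation is used.

## 2 Preliminaries: Drives, Invariants and Algebraic Types

We set $c=1$ and use coordinates moving with the ship:

$$ds^2=-dt^2+|d\mathbf x-X\,dt|^2,\qquad X(t,\mathbf x)=v(t)\,Y(\mathbf x).\tag{1}$$

Here $v\in C^1$ and $Y\in C^2$, and we work on any slice with $v(t)\neq0$. The drive is *steady* if $v$ is constant. Write

$$A_{ij}=\partial_jX_i,\qquad S=\operatorname{sym}\nabla X,\qquad \Theta=\operatorname{div}X,\qquad \omega=\operatorname{curl}X .$$

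*Definition (Classes).* The *zero-expansion class* has $\Theta=0$. The *Alcubierre class* has $X=u\,e_x$, with $u=v(t)\,[f(x,y,z)-1]$ and $f\to0$ at infinity.

*Definition (Cabin).* The *cabin* $Z$ is the interior of the zero set of $Y$. Spacetime is flat there. Its boundary $\partial Z$ is the *cabin wall*, and no regularity of $\partial Z$ is assumed.

We use the normalizations of [4]. With $G=G^\alpha{}_\alpha$ and $\widehat G$ the trace-free part of the mixed Einstein tensor,

$$r_1=\operatorname{tr}\widehat G^2,\quad r_2=\operatorname{tr}\widehat G^3,\quad I=C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta},\quad K=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}.$$

Stress tensors of Hawking–Ellis types I–III have real eigenvalues. Type IV has a non-real pair and no timelike or null eigenvector [9]. If $\lambda_i$ are the eigenvalues of $G^\alpha{}_\beta$, then $r_1=\sum(\lambda_i-G/4)^2$. Hence

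$$r_1<0\ \Longrightarrow\ \text{type IV}.\tag{2}$$

An anisotropic fluid, $T^\alpha{}_\beta=\operatorname{diag}(-\varepsilon,p_1,p_2,p_3)$ in its rest frame, is type I whatever the signs of $\varepsilon$ and $p_i$. A cosmological constant does not affect (2).

## 3 Curvature Invariants at the Cabin Wall

### 3.1 Splitting of the Curvature

In the orthonormal frame $e_0=\partial_t+X\cdot\nabla$, $e_i=\partial_i$, the Gauss, Codazzi and Ricci equations [10] give

$$\begin{aligned}
R_{ijkl}&=S_{ik}S_{jl}-S_{il}S_{jk},\\
R_{0kij}&=\pm(\partial_iS_{jk}-\partial_jS_{ik})=\pm\tfrac12\epsilon_{ijl}\,\partial_k\omega_l,\\
R_{0i0j}&=-\big(\partial_tS+X\cdot\nabla S+A^TS+SA-S^2\big)_{ij}.
\end{aligned}\tag{3}$$

The overall sign in the second line is immaterial. The momentum constraint reads $G_{0i}=-\frac12(\operatorname{curl}\omega)_i$, and the magnetic Weyl tensor is $\pm\frac12\operatorname{sym}\nabla\omega$.

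In a quadratic invariant, components with an even number of time indices contribute positively and the others negatively (cf. [11]). Therefore

$$r_1=N_1-\tfrac12|\operatorname{curl}\omega|^2,\qquad I=N_2-2|\operatorname{sym}\nabla\omega|^2,\qquad K=N_3-2|\nabla\omega|^2,\tag{4}$$

where, with $C$ denoting absolute constants,

$$0\le N_i\le CN^2,\qquad N=|\partial_tS|+|X|\,|\partial^2X|+|\nabla X|^2 .$$

Let $J$ be one of $r_1,I,K$. Put $P\omega=\operatorname{sym}\nabla\omega$ if $J=I$, and $P\omega=\operatorname{curl}\omega$ otherwise. By (4), $J\ge0$ implies $|P\omega|\le CN$. Since $\partial_tS=(\dot v/v)S$, on every bounded set there is a constant $M$ such that

$$J\ge0\ \Longrightarrow\ |P\omega|\le M\big(|X|+|\nabla X|\big).\tag{5}$$

A sign condition on an invariant thus implies a linear differential inequality. The speed enters only through $M$, whose size will not matter.

### 3.2 The Negative Layer

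**Theorem 1 (Arbitrary shift).** *Let $B\subset Z$ be an open ball whose boundary meets the cabin wall. Let $\Sigma_d$ be the concentric sphere at distance $d$ outside $B$. Suppose that one of $r_1,I,K$ is nonnegative in a neighbourhood of $\partial B$. Then there is a sequence $d_j\downarrow0$ for which the denominators below are nonzero and*

$$\frac{\int_{\Sigma_{d_j}}|\omega|^2}{d_j^{\,2k}\int_{\Sigma_{d_j}}\Theta^2}\longrightarrow0\tag{6}$$

*with $k=0$. If the drive is steady and $X\in C^{k+2}$ for an integer $k\ge1$, the same holds with that $k$.*

**Theorem 2 (No fluid source).** *Let the cabin be nonempty, and let $q\in\partial Z$. Suppose that either*

*(a) the drive has zero expansion, or*

*(b) the drive is in the Alcubierre class and $q$ lies on the boundary of a cross-section $Z\cap\{x=\mathrm{const}\}$, taken within that plane.*

*Then each of $r_1,I,K$ is negative on some open subset of every neighbourhood of $q$. In particular, every such neighbourhood contains a type IV region.*

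Points as in (b) always exist, because $u\to-v$ at infinity. For a bounded strictly convex cabin they are dense in the wall, so the conclusion holds at every wall point. Some restriction is needed in (b), since $\omega=0$ on an open set where $u$ depends only on $x$ and $t$.

Both theorems are local. They therefore also apply at the inner edge of the shift wall of Van Den Broeck's drive [12], where the slices are flat.

### 3.3 Weighted Inequalities

We use Carleman's method [13]. Inequalities of this kind for Dirac operators are classical (see, e.g., [14]), and we prove the versions needed.

Let $n=2$ or $3$, let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the quaternion units, and set $\mathcal D=\sum_{j\le n}\mathbf i_j\partial_j$. Identify a vector $V$ with $\sum V_j\mathbf i_j$. Then

$$|\mathcal DV|^2=(\operatorname{div}V)^2+|\operatorname{curl}V|^2.$$

For any compactly supported quaternion-valued $V$ we have $\int|\mathcal DV|^2=\int|\nabla V|^2$, because $\mathcal D$ is symmetric and $\mathcal D^2=-\Delta$.

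Put $s=\ln r$, take $0<\delta\le\frac12$ and $\tau\ge8$, and define

$$\|V\|^2=\int_{0<s<\delta}(s+\delta)^{-2\tau}|V|^2\,d^nx .$$

**Lemma.** *Let $k\ge0$, and let $V\in C^{k+1}(\mathbb R^n)$ be quaternion-valued and supported in $0\le s\le\delta$. Then*

$$\|s^{-k}V\|\le C\delta\,\tau^{-1/2}\|s^{-k}\mathcal DV\|,\tag{7}$$

$$\|\nabla V\|\le C\tau^{1/2}\|\mathcal DV\|.\tag{8}$$

*If $n=3$ and $V$ is a vector field, then also*

$$\|s^{-k}\nabla V\|\le C\|s^{-k}\operatorname{sym}\nabla V\|.\tag{9}$$

*Proof.* We have $V=O(s^{k+1})$ and $\nabla V=O(s^k)$. Cutting off at $s\sim\eta$ therefore produces errors whose squared norms are $O(\eta)$. After mollifying, we may assume that $V$ is smooth and vanishes near $s=0$. Set

$$\Phi=-\tau\ln(s+\delta)-k\ln s,\qquad\text{so that}\qquad \Phi''\ge\frac{\tau}{4\delta^2},\quad -\Phi'\ge\frac{\tau}{2\delta}\ge8 .$$

Multiplying $\mathcal D$ on the left by the quaternion $\mathbf x$ gives

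$$r|\mathcal DV|=|(\partial_s+\Gamma)V|,\qquad \Gamma=-\sum_{j<l}\mathbf i_j\mathbf i_l\,(x_j\partial_l-x_l\partial_j).$$

Each term of $\Gamma$ is a product of two commuting antisymmetric operators. So $\Gamma$ is symmetric on the unit sphere, and it does not depend on $s$. Let $h=\Phi+(n-2)s/2$ and $\psi=e^hV$. Integrating the cross term by parts,

$$\int e^{2\Phi}|\mathcal DV|^2d^nx=\iint\Big(|\psi_s|^2+|(\Gamma-h')\psi|^2+h''|\psi|^2\Big)ds\,d\Omega\ \ge\int\frac{\Phi''}{r^2}\,e^{2\Phi}|V|^2d^nx .$$

This proves (7).

For $k=0$ we have $|\nabla\Phi|\le\tau/\delta$. Applying $\int|\nabla\cdot|^2=\int|\mathcal D\cdot|^2$ to $e^\Phi V$ gives

$$\|\nabla V\|\le\|\mathcal DV\|+(2\tau/\delta)\|V\|.$$

With (7), this proves (8).

For (9), put $\psi=e^\Phi V$. Integration by parts gives

$$2\!\int\! e^{2\Phi}|\operatorname{sym}\nabla V|^2=\!\int\!\Big(|\nabla\psi|^2+|\nabla\Phi|^2|\psi|^2+(\operatorname{div}\psi+\psi\cdot\nabla\Phi)^2+\Delta\Phi\,|\psi|^2+2\operatorname{Hess}\Phi(\psi,\psi)\Big).$$

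The Hessian has eigenvalues $\Phi_{rr}>0$ and, twice, $-|\nabla\Phi|/r$. Since $r|\nabla\Phi|\ge8$, the last two terms together are at least

$$-4|\nabla\Phi||\psi|^2/r\ge-\tfrac12|\nabla\Phi|^2|\psi|^2.$$

Finally, $e^{2\Phi}|\nabla V|^2\le2|\nabla\psi|^2+2|\nabla\Phi|^2|\psi|^2$, which gives (9). ∎

### 3.4 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Rescale so that $B$ is the unit ball. Then $s$ is comparable to $d$. If (6) fails for every sequence, there are $M$ and $\delta_0$ such that

$$\int_{\Sigma_d}\Theta^2\le M^2s^{-2k}\int_{\Sigma_d}|\omega|^2\qquad(0<s<\delta_0).\tag{10}$$

After decreasing $\delta_0$ and increasing $M$, we also have

$$s^{-k}|P\omega|\le M\big(|X|+|\nabla X|\big)\qquad(0<s<\delta_0).\tag{11}$$

For $k=0$ this is (5). For a steady $C^{k+2}$ drive, $\partial_tS=0$ and Taylor's theorem gives $|\nabla X|+|\partial^2X|=O(s^k)$. Then (11) follows from $|P\omega|\le CN$.

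Take $\delta<\min(\delta_0,\frac12)$. Let $\chi(s)$ be a smooth cutoff equal to $1$ for $s\le\delta/2$ and to $0$ for $s\ge\delta$. Write $\mathcal E$ for any quantity bounded by $(3\delta/2)^{-\tau}$ times a constant independent of $\tau$. The norms of all terms containing $\nabla\chi$ are of this kind.

Apply (7) to $\chi\omega$. If $P=\operatorname{curl}$, use $\operatorname{div}\omega=0$. If $P=\operatorname{sym}\nabla$, use (9). In both cases (11) yields

$$\|s^{-k}\chi\omega\|\le C\delta\,\tau^{-1/2}\Big[M\big(\|\chi X\|+\|\nabla(\chi X)\|\big)+\mathcal E\Big].\tag{12}$$

Next apply (7) with $k=0$, and (8), to $\chi X$. The weight and the cutoff are radial, so (10) can be integrated against them:

$$\|\chi X\|+\|\nabla(\chi X)\|\le C\tau^{1/2}\big[\|\chi\Theta\|+\|\chi\omega\|+\mathcal E\big]\le C\tau^{1/2}\big[(M+1)\|s^{-k}\chi\omega\|+\mathcal E\big].\tag{13}$$

When (13) is inserted in (12), the powers of $\tau$ cancel:

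$$\|s^{-k}\chi\omega\|\le CM(M+1)\,\delta\,\|s^{-k}\chi\omega\|+\mathcal E .$$

Fix $\delta$ so that the coefficient is at most $\frac12$. Then $\|s^{-k}\chi\omega\|\le\mathcal E$, and (13) gives $\|\chi X\|\le\tau^{1/2}\mathcal E$. On $s\le\delta/4$ we have $(s+\delta)^{-\tau}\ge(5\delta/4)^{-\tau}$, so

$$\int_{0<s<\delta/4}|X|^2\le\text{const}\cdot\tau\,(5/6)^{2\tau}\longrightarrow0\qquad(\tau\to\infty).$$

Thus $X$ vanishes on a larger concentric ball. This contradicts the assumption that $\partial B$ meets $\partial Z$. ∎

*Proof of Theorem 2.* By continuity and (2), it suffices to exclude $J\ge0$ throughout a neighbourhood of $q$.

(a) Choose a point of $Z$ very close to $q$, and let $B$ be the largest ball about it contained in $Z$. Its closure lies in the given neighbourhood and meets $\partial Z$. Theorem 1 then requires $\Theta\not\equiv0$, a contradiction.

(b) Here $\omega=(0,u_z,-u_y)$, so

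$$\begin{aligned}
|\operatorname{curl}\omega|^2&=u_{xy}^2+u_{xz}^2+(u_{yy}+u_{zz})^2,\\
2|\operatorname{sym}\nabla\omega|^2&=u_{xy}^2+u_{xz}^2+(u_{yy}-u_{zz})^2+4u_{yz}^2 .
\end{aligned}$$

On each plane $x=\text{const}$, let $\mathcal D=\mathbf i_1\partial_y+\mathbf i_2\partial_z$ and

$$F=(u,\ u_x,\ u_y\mathbf i_1\pm u_z\mathbf i_2),$$

taking the lower sign when $J=I$. The displayed identities and (5) give $|\mathcal DF|\le M|F|$, with a new $M$.

If such an $F$ vanishes on an open subset of a disc, it vanishes on the whole disc. Otherwise, take a smaller disc inside the zero set that touches the support of $F$, and rescale it to unit radius. Inequality (7), with $n=2$ and $k=0$, gives

$$\|\chi F\|\le C\delta\tau^{-1/2}(M\|\chi F\|+\mathcal E).$$

Letting $\tau\to\infty$ as above shows that $F$ vanishes on a larger disc, which is impossible.

Now suppose $J\ge0$ on a small cylinder about $q$, the product of an $x$-interval and a transverse disc. The disc through $q$ meets the open set $Z$, and so do all nearby parallel discs. Hence $u=0$ on all of them, and $q\in Z$. This contradicts $q\in\partial Z$. ∎

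### 3.5 Vorticity Alone Is Not Sufficient

The conclusion of Theorem 1 cannot be strengthened to $\omega=0$ near the wall.

Let $\varphi\in C_c^\infty$ equal $(x^2-y^2)/2$ on a small ball. Let $Y_0$ be smooth and supported in that ball, with $\operatorname{curl}Y_0\not\equiv0$. Consider the steady shift

$$X=\epsilon\nabla\varphi+\eta\,\epsilon^2Y_0,\qquad 0<\epsilon\le1 .$$

Outside the ball $G_{0i}=0$, so the source is type I. Inside it, (3) gives

$$\epsilon^{-2}R^\alpha{}_\beta=\operatorname{diag}(2,0,0,0)+O(\eta),$$

uniformly in $\epsilon$. For small $\eta$ the simple eigenvalue near $2$ remains real and its eigenvector remains timelike. The source is therefore type I everywhere.

Dilations preserve this property. Place dilated copies in disjoint balls in $1<r<2$ that accumulate at one point of $r=1$. Let their amplitudes $\epsilon$ decrease faster than every power of their radii. Add a smooth gradient field that vanishes for $r\le2$ and equals $-ve_x$ for $r\ge3$.

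The result is a smooth steady drive that is type I everywhere, with nonzero vorticity arbitrarily close to the unit ball of its cabin. The association observed in [8] is therefore not an equivalence.

## 4 Layers of the Spherical Bubble

Alcubierre's form function,

$$f=\frac{\tanh\sigma(r+\rho)-\tanh\sigma(r-\rho)}{2\tanh\sigma\rho}=\frac{1+\cosh2\sigma\rho}{\cosh2\sigma r+\cosh2\sigma\rho},\tag{14}$$

has no exactly flat cabin. We therefore treat radial profiles $u=U(r)=v(f-1)$ separately, with $f(0)=1$ and $f\to0$ at infinity.

At any point where $X$ and $\nabla X$ vanish, (4) gives $r_1=-\frac12|\operatorname{curl}\omega|^2$. At the centre, $\operatorname{curl}\omega=-2U''(0)e_x$ for Alcubierre's shift. For Natário's shift $X=\frac12\operatorname{curl}(Ue_x\times\mathbf x)$ it equals $-5U''(0)e_x$. The function (14) has $U''(0)\ne0$, so both drives are type IV at the centre at every nonzero speed.

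### 4.1 Arbitrary Form Functions

**Theorem 3.** *Every spherical Alcubierre drive is type IV at each point of its axis where $U'\neq0$. If the drive is steady, every equatorial ray also contains open intervals of types IV, I and IV, in that order.*

*Proof.* We use the matrix (A2) of Appendix A. On the axis $p=b=c=0$ and $L=2U'/r$. The eigenvalues are $\pm iU'/r,-a,-a$, which proves the first statement.

On the equator of a steady drive $b=c=0$, and the $(e_0,e_x)$ block has eigenvalues

$$-\tfrac14U'^2\pm\tfrac12\sqrt{U'^4-(U''+U'/r)^2}.$$

Put $H=rU'$. The point is type IV if $|H'|>H^2/r$, and type I if $|H'|<H^2/r$.

We have $H(0)=0$ and $H\not\equiv0$. Also $\liminf_{r\to\infty}|H|=0$, since $U$ has a finite limit. So $|H|$ has a positive local maximum at some $r_*$, and that point is type I.

If $|H'|\le H^2/r=|U'||H|$ on $(0,r_*]$, Gronwall's inequality gives $H(r_*)=0$, a contradiction.

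If the same inequality holds on $[r_*,\infty)$, then $H$ never vanishes there and $|(1/H)'|\le1/r$. Thus $U'$ has one sign and $|U'|\ge1/[r(\text{const}+\ln r)]$. This is not integrable, contradicting the finite limit of $U$. There is therefore a type IV interval on each side of $r_*$. ∎

### 4.2 Invariants in the Thin-Wall Limit

Take (14) with constant $v>0$, measure lengths in units of $1/\sigma$, and put

$$\xi=r-\rho,\qquad \zeta=\tanh\xi,\qquad \mu=\cos\theta,\qquad \nu=\sin\theta,$$

where $\theta$ is the angle from the axis. As $\sigma\rho\to\infty$, $U$ converges to $-v(1+\zeta)/2$ with all derivatives on bounded $\xi$-intervals, and the terms $U'/r$ disappear. With $\alpha=UU''+U'^2$ and $\beta=U'^2$, the quantities (A1) become

$$p^2=\nu^2\beta,\quad a=\mu^2\alpha,\quad b=\mu\nu(\alpha+\beta),\quad c=\mu\nu U'',\quad L=m=\nu^2U''.\tag{15}$$

Set $j=\nu U''/2$, $\Pi=a+p^2$ and $\gamma=j^2(1-\mu^2U^2)$. In the frame $(e_0,\ \nu e_x-\mu e_y,\ e_r)$, the $3\times3$ block of (A2) is

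$$\frac{p^2}{4}\,\mathbb 1+\begin{pmatrix}0&-j&0\\ j&-\Pi&\mu Uj\\0&\mu Uj&0\end{pmatrix}.$$

The last matrix has characteristic polynomial $\lambda(\lambda^2+\Pi\lambda+\gamma)$. The limiting source is therefore type IV exactly where

$$\Xi:=\Pi^2-4\gamma<0 .$$

For any four eigenvalues,

$$r_2=\tfrac38(\lambda_1+\lambda_2-\lambda_3-\lambda_4)\big[(\lambda_1-\lambda_2)^2-(\lambda_3-\lambda_4)^2\big].\tag{16}$$

This gives $r_2=-\frac3{16}p^2[\Xi-(a+p^2/2)^2]$.

Substituting (15) here and in (A3), each quantity in the following table takes the form $Q(\alpha,\beta)-\nu^2U''^2$. For $0<\theta<\pi/2$ each $Q$ is positive definite. The last column lists $v_1=\nu/\sqrt{Q(1,0)}$.

| Quantity | $Q(\alpha,\beta)$ | $v_1$ |
|---|---|---|
| $2r_1$ | $\mu^2(1+\mu^2)\alpha^2+\mu^2\nu^2\alpha\beta+\nu^2(1+\frac38\nu^2)\beta^2$ | $\tan\theta/\sqrt{1+\mu^2}$ |
| $I$ | $\mu^2(1+\frac13\mu^2)\alpha^2+\frac23\mu^2\nu^2\alpha\beta+\nu^2(1+\frac13\nu^2)\beta^2$ | $\tan\theta/\sqrt{1+\mu^2/3}$ |
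| $\Xi$ | $\mu^2\alpha^2+\nu^2\beta^2$ | $\tan\theta$ |
| $-16r_2/(3\nu^2\beta)$ | $\nu^2[\mu^2(\alpha-\frac12\beta)^2+\frac34\beta^2]$ | $1/\mu$ |

The table is unchanged under $\theta\to\pi-\theta$, apart from the signs of $\mu$ and $\tan\theta$ in its last column, so it suffices to treat the forward half.

### 4.3 The Number of Layers

For each row define

$$\mathcal V(\zeta)=\frac{4\nu|\zeta|}{(1+\zeta)\sqrt{Q(1-3\zeta,1-\zeta)}},\qquad v_2=\max_{0\le\zeta\le1}\mathcal V(\zeta).$$

**Theorem 4.** *Let $0<\theta<\pi/2$. Then $v_1<v_2$, and the signs of each tabulated quantity, read outward through the wall, are*

$$\begin{array}{ll}
(-,+,-)&\text{if } 0<v\le v_1,\\
(-,+,-,+)&\text{if } v_1<v<v_2,\\
(-,+)&\text{if } v>v_2 .
\end{array}$$

*On the equator the pattern is $(-,+,-)$ at every speed. In these cases all zeros are simple.*

*Proof.* With $\kappa=v(1-\zeta^2)$,

$$U''=\kappa\zeta,\qquad\alpha=\tfrac14\kappa v(1+\zeta)(1-3\zeta),\qquad\beta=\tfrac14\kappa v(1+\zeta)(1-\zeta).$$

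Each quantity is therefore $\kappa^2$ times the quartic

$$\mathcal P(\zeta)=\tfrac1{16}v^2(1+\zeta)^2\,Q(1-3\zeta,1-\zeta)-\nu^2\zeta^2 .$$

On $(-1,1]$, $\mathcal P<0$ exactly when $v<\mathcal V$. We have $\mathcal P(-1)<0<\mathcal P(0)$, and the leading coefficient is positive. So there is a root below $-1$ and a root in $(-1,0)$. At most two positive roots remain, counted with multiplicity.

For $\zeta=-w\in(-1,0)$ we have $(4\nu/\mathcal V)^2=Q(A_1,A_2)$, where

$$A_1=w^{-1}+2-3w,\qquad A_2=w^{-1}-w .$$

The functions $A_1$, $A_2$ and $A_1-\frac12A_2=\frac12(w^{-1}+4-5w)$ are positive and have negative derivatives. By the table, $Q(A_1,A_2)$ has negative derivative too. The root in $(-1,0)$ is thus unique and simple.

Next, $\mathcal V(0)=0$ and $\mathcal V(1)=v_1$. Writing $Q=Q_{11}\alpha^2+2Q_{12}\alpha\beta+Q_{22}\beta^2$, we find

$$\frac{\mathcal V'(1)}{\mathcal V(1)}=-1-\frac{Q_{12}}{2Q_{11}}<0,$$

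because $Q_{12}/Q_{11}\ge-\frac12$ in every row. Hence $v_2>v_1$. There are three cases.

- If $v\le v_1$, there is one root in $(0,1)$ and another in $[1,\infty)$.
- If $v_1<v<v_2$, then $\mathcal P$ is positive at $0$ and $1$ and negative somewhere between, so both roots lie in $(0,1)$.
- If $v>v_2$, there is no root in $(0,1)$.

On the equator, $\mathcal V$ is a positive multiple of $|\zeta|/(1-\zeta^2)$, which gives the remaining statement. ∎

Simple zeros persist under $C^1$ convergence. So fix $\theta$, a speed $v\ne v_1,v_2$, and a bounded $\xi$-interval containing the limiting zeros in its interior. The counts for $r_1$, $I$ and $r_2$ on that interval are then exact for all sufficiently large finite $\sigma\rho$.

The scalar $G=-2\mu^2\alpha-\frac12\nu^2\beta$ behaves differently. Off the equator it has two layers at every speed, separated at $\zeta=(4\mu^2+\nu^2)/(12\mu^2+\nu^2)$.

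Now take $v=1$, the case plotted in [4]. For the first three rows, $v_2\ge\mathcal V(\frac13)\ge\frac32\sqrt{8/11}>1$. There are therefore four layers exactly when $v_1<1$, that is,

$$\cos^2\theta>\sqrt2-1\ \ \text{for } r_1,\qquad \cos^2\theta>2\sqrt3-3\ \ \text{for } I,\qquad\cos^2\theta>\tfrac12\ \ \text{for }\Xi .$$

This explains why the outer positive layers in [4] appear only fore and aft.

At this speed $r_2$ has only three layers in the limit. At finite radius, (16) gives on the equator

$$r_2=\tfrac3{64}\,U'\,(4U/r-U')\,(3U'^4-4L^2).$$

The middle factor changes sign at $1-\zeta\approx4/(\sigma\rho)$. This extra zero is consistent with the fourth layer plotted in [4], and it leaves every bounded $\xi$-interval as the wall thins.

### 4.4 Petrov Type

Under (15), the Weyl matrix $W$ of (A4) has trace $\Pi$, second principal invariant $ap^2+\frac14(c^2+m^2-b^2)=\gamma$, and determinant $\frac14(am^2+p^2c^2-bcm)=0$. Its characteristic polynomial is $\lambda(\lambda^2-\Pi\lambda+\gamma)$.

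Petrov type I means three distinct eigenvalues [15], so it holds exactly where $\gamma\,\Xi\neq0$. In particular, the limiting Weyl tensor is algebraically special wherever the source enters or leaves type IV.

The characteristic polynomial of $W$ is real also at finite radius, and its discriminant converges to $\gamma^2\Xi$. By Theorem 4 this limit takes both signs on each off-axis ray. For large $\sigma\rho$, such a ray therefore contains an algebraically special point in the wall. The Petrov type I found in [4] holds generically, but not at every off-axis point.

## 5 Conclusions

1. Regions of negative $r_1$, $I$ and $K$ approach the cabin wall of every Alcubierre or zero-expansion drive of the form (1) with a flat cabin. No choice of shape, speed or acceleration removes them.
2. Regions of negative $r_1$ are type IV, so the layers found in [4] cannot all be anisotropic fluid. The same exclusion holds for every spherical Alcubierre profile, with or without a flat cabin.
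3. For a general smooth steady shift with a flat cabin, avoiding type IV forces the vorticity to be smaller than the expansion to all orders, in the sense of (6). It does not force the vorticity to vanish.
4. In the thin-wall limit of Alcubierre's bubble, $r_1$, $r_2$ and $I$ have at most four layers. At each oblique angle, four occur exactly for $v_1<v<v_2$.
5. The theorems assume unit lapse, flat slices near the wall, and a fixed spatial profile scaled by $v(t)$. They do not exclude sources that are themselves type IV, such as a medium whose heat flux exceeds half its enthalpy density.

## Appendix A: Curvature of the Axisymmetric Alcubierre Metric

In the meridian plane $z=0$ we have $u_z=u_{xz}=u_{yz}=u_{tz}=0$. Define

$$\begin{gathered}p=u_y,\qquad a=\partial_x(u_t+uu_x),\qquad b=u_{ty}+uu_{xy}+2u_xu_y,\\ c=u_{xy},\qquad L=u_{yy}+u_{zz},\qquad m=u_{yy}-u_{zz}.\end{gathered}\tag{A1}$$

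Write $\mathsf T_{ij}=R_{0i0j}$. By (3), its nonzero components are

$$\mathsf T_{xx}=-a+\tfrac14p^2,\qquad \mathsf T_{xy}=-\tfrac12b,\qquad \mathsf T_{yy}=-\tfrac34p^2.$$

Also $\Theta S-S^2=-\frac14p^2\operatorname{diag}(1,1,0)$. Using $R_{00}=\operatorname{tr}\mathsf T$, $R_{ij}=(\Theta S-S^2-\mathsf T)_{ij}$ and the momentum constraint, we obtain

$$G^\alpha{}_\beta=\begin{pmatrix}p^2/4&-L/2&c/2&0\\ L/2&-3p^2/4&b/2&0\\-c/2&b/2&p^2/4-a&0\\0&0&0&-p^2/4-a\end{pmatrix}.\tag{A2}$$

The electric Weyl tensor $E$ is the trace-free part of $\frac12(\mathsf T+\Theta S-S^2)$, and the magnetic one is $\mathsf B=\pm\frac12\operatorname{sym}\nabla\omega$. With $I=8(|E|^2-|\mathsf B|^2)$,

$$\begin{aligned}
G&=-2a-\tfrac12p^2,\\
r_1&=a^2-\tfrac12ap^2+\tfrac{11}{16}p^4+\tfrac12(b^2-c^2-L^2),\\
I&=\tfrac43(a^2-ap^2+p^4)+b^2-c^2-m^2 .
\end{aligned}\tag{A3}$$

At constant speed these agree with the expressions in the appendix of [4]. Up to complex conjugation, $E+i\mathsf B$ is the trace-free part of $-\frac12W$, where

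$$W=\begin{pmatrix}a&b/2&ic/2\\ b/2&p^2&im/2\\ ic/2&im/2&0\end{pmatrix}.\tag{A4}$$
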